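\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{fullpage}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\mathtt{dist}}
\newcommand{\disc}{\mathsf{disc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Domain Reduction without Matchings: \\ A Short Proof for $o(d)$ Monotonicity Testing in $d$-Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Black, Chakrabarty, and Seshadhri (SODA 2020) showed that monotonicity of Boolean functions on $[n]^d$, and on $\RR^d$ under a product measure, can be tested with $\tO(d^{5/6}\eps^{-4/3})$ queries. Their result rests on a \emph{domain reduction theorem}: restricting a function to a random $[k]^d$ sub-hypergrid lowers its distance to monotonicity by $O(d/k^{1/7})$ in expectation.

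We give a proof of this theorem that takes about a page and has the smaller loss $d\sqrt{2\ln(k+1)/k}$. Its only outside ingredient is the bounded differences inequality, and it treats discrete and continuous domains at once. The testers follow by sampling one sub-hypergrid and running the earlier hypergrid tester of the same authors (SODA 2018) on it.

In a separate, final section we refine the argument to get the loss $O(\sqrt{d/k}\,\log k)$. Thus $k = \tO(d/\eps^2)$ suffices for domain reduction, and we show that $k = \Omega(d)$ is necessary.
\end{abstract}

\section{Introduction}

Monotonicity is among the oldest and most studied properties in property testing. Order the hypergrid $[n]^d$ coordinate-wise, and call $f\colon [n]^d \to \{0,1\}$ monotone if $x \preceq y$ implies $f(x) \leq f(y)$. We write $\dist(f,g)$ for the fraction of points on which $f$ and $g$ disagree, and $\eps_f$ for the minimum of $\dist(f,g)$ over monotone $g$. A tester receives $\eps \in (0,1)$ and query access to $f$, and has to tell monotone functions from those with $\eps_f > \eps$. It is \emph{one-sided} if it never rejects a monotone function, and \emph{non-adaptive} if its queries do not depend on earlier answers.

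Dodis et al.~\cite{DGL99} gave a tester with $\tO(d/\eps)$ queries for every $n$.\footnote{The notation $\tO$ suppresses factors polylogarithmic in $d/\eps$, and never a dependence on $n$.} Black, Chakrabarty, and Seshadhri~\cite{BCS18} lowered the dependence on $d$ to $d^{5/6}$, at the price of a factor polylogarithmic in $n$. In a second paper~\cite{BCS20}, henceforth BCS, they removed that factor through an intricate study of matchings in the violation graph. Harms and Yoshida~\cite{HY22} later reached the same query bound more simply, with a different algorithm that bypasses the structural theorem of BCS. This leaves a natural question: \emph{is there a short reason why a small random sub-hypergrid inherits the distance to monotonicity?} We give one, and obtain from it the main theorem of BCS.

\begin{theorem}[Theorem 1.1 of \cite{BCS20}]\label{thm:grid}
Monotonicity of $f\colon [n]^d \to \{0,1\}$ has a one-sided, non-adaptive tester that makes $\tO(d^{5/6}\eps^{-4/3})$ queries and rejects with probability $> 2/3$ whenever $\eps_f > \eps$.
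\end{theorem}

\noindent\textbf{Continuous Domains.} Let $\mu = \prod_{i=1}^d \mu_i$ be a product of probability measures on $\RR$. For $\mu$-measurable $f,g\colon \RR^d \to \{0,1\}$, put $\dist(f,g) := \Pr_{x\sim\mu}[f(x) \neq g(x)]$, and let $\eps_f$ be the infimum of $\dist(f,g)$ over measurable monotone $g$. BCS assume that each $\mu_i$ has a density; we will not need this.

\begin{theorem}[cf.\ Theorem 1.2 of \cite{BCS20}]\label{thm:cont}
Given independent samples from each $\mu_i$, monotonicity of a measurable $f\colon \RR^d \to \{0,1\}$ has a one-sided, non-adaptive tester that makes $\tO(d^{5/6}\eps^{-4/3})$ queries and rejects with probability $> 2/3$ whenever $\eps_f > \eps$.
\end{theorem}

\subsection{Domain Reduction}

From now on $X$ is either $[n]$ or $\RR$, and $\mu = \prod_i \mu_i$ is a product distribution on $X^d$. The hypergrid setting is the case where each $\mu_i$ is uniform on $[n]$. For each $i \in [d]$, draw $t_{i,1},\ldots,t_{i,k}$ from $\mu_i$, all $kd$ draws being independent, and sort them into a list $T_i(1) \leq \cdots \leq T_i(k)$. The restriction of $f$ to $\bT = T_1 \times \cdots \times T_d$ is
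\[
f_{\bT}\colon [k]^d \to \{0,1\}, \qquad f_{\bT}(z) := f\big(T_1(z_1),\ldots,T_d(z_d)\big).
\]
As in BCS, repeated samples occupy adjacent positions, and $\eps_{f_{\bT}}$ refers to the uniform distribution on $[k]^d$. We write $u^+$ for $\max(u,0)$.

\begin{theorem}[Domain Reduction Theorem]\label{thm:reduction}
For every measurable $f\colon X^d \to \{0,1\}$ and every $k \geq 1$,
\[
\E_{\bT}\left[(\eps_f - \eps_{f_{\bT}})^+\right] \leq d\sqrt{\frac{2\ln(k+1)}{k}}.
\]
\end{theorem}

Since $\ln(k+1) \leq \sqrt{k}$, this gives $\E[\eps_{f_{\bT}}] \geq \eps_f - \sqrt{2}\,d/k^{1/7}$ for all $k$. It therefore contains both domain reduction theorems of BCS (their Theorem 1.3 for $[n]^d$ and Theorem 1.4 for $\RR^d$). Because we bound the positive part, Markov's inequality shows that a single grid is likely to preserve the distance, which also simplifies the tester.

BCS showed that $k = \Omega(\sqrt{d})$ is necessary and asked for the right dependence of $k$ on $d$. A refinement of our argument answers this up to logarithmic factors. It plays no part in the proofs of Theorems~\ref{thm:grid}--\ref{thm:reduction}.

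\begin{theorem}[Nearly Tight Domain Reduction]\label{thm:tight}
\textup{(a)} For $k \geq 2$, the expectation in Theorem~\ref{thm:reduction} is $O(\sqrt{d/k}\,\log k)$. \textup{(b)} For every $d \geq 3$, some $f\colon [d]^d \to \{0,1\}$ has $\eps_f = \Omega(1)$ and $\E[\eps_{f_{\bT}}] \leq k/d$ for all $k$.
\end{theorem}

\subsection{Related Work}

Boolean monotonicity testing began on the hypercube with Goldreich et al.~\cite{GGL00}, and Khot, Minzer, and Safra~\cite{KMS18} gave an $\tO(\sqrt{d}/\eps^2)$-query tester there. On general hypergrids, $d^{1/2+o(1)}\eps^{-2}$ queries are now known to suffice~\cite{BCS23}. That result invokes the domain reduction theorem of BCS as a black box.

Domain reduction for $d=1$ is due to Berman, Raskhodnikova, and Yaroslavtsev~\cite{BRY14}. BCS handle general $d$ one coordinate at a time and line by line, and we keep this plan. They certify that $f_{\bT}$ is far from monotone by building a large violation matching. This takes a lexicographically extremal matching, a rewiring and charging argument for its ``stacks'', and Hall's theorem. For $\RR^d$ they add a discretization of measurable sets. We reason about monotone functions instead of matchings, and none of these steps is needed.

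The simplest earlier proof of Theorems~\ref{thm:grid} and~\ref{thm:cont} that we know is that of Harms and Yoshida~\cite{HY22}. They cut the domain into blocks and combine the tester of~\cite{BCS18} with further tests, including a new tester for ``diagonal'' functions. Unknown product distributions take an additional argument. Their method replaces the domain reduction theorem and does not prove it; see also Remark~2.6 of~\cite{BCS23}. Our proof needs no auxiliary tester and no separate continuous case, and it yields the theorem itself.

In technique, the closest work is on uniform convergence under product measures. Cai and Daskalakis~\cite{CD17} reduce such statements to axis-parallel lines by a hybrid argument. Related results appear in~\cite{LM19,CM24}, and Holzman, Moran, and Shlimovich~\cite{HMS26} record an $O(d^2/\eps^2)$ sample bound for classes of bounded VC dimension on lines. The telescoping sum in \S\ref{sec:main} is a version of that hybrid argument, and we do not claim it as new. Our contribution is to see that it proves domain reduction, and to run it on the \emph{ranks} of the samples. Lemma~\ref{lem:fixed} makes this possible. It leaves only finitely many monotone functions to consider, and repeated samples need no special treatment.

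\subsection{Further Remarks}

\noindent\textbf{Results Used:} The proof of Theorem~\ref{thm:reduction} cites only the bounded differences inequality (Fact~\ref{fact:bd}). Like both earlier proofs, our proof of Theorems~\ref{thm:grid} and~\ref{thm:cont} ends by calling the $n$-dependent tester of~\cite{BCS18}. No result of~\cite{BCS20} or~\cite{HY22} is used.
\smallskip

\noindent\textbf{Sample Complexity:} Our tester draws $k = \tO(d^2/\eps^2)$ samples from each $\mu_i$, and Theorem~\ref{thm:tight} allows $k = \tO(d/\eps^2)$ instead. The earlier bounds were $\tO((d/\eps)^7)$ in BCS and $\tO((d/\eps)^3)$ in~\cite{HY22}.
\smallskip

\noindent\textbf{Measurability:} Each of the $k^d$ points $(t_{1,b_1},\ldots,t_{d,b_d})$ has law $\mu$. Changing $f$ on a null set therefore leaves $\eps_f$ unchanged, and leaves $f_{\bT}$ unchanged almost surely. So in proving Theorems~\ref{thm:reduction} and~\ref{thm:tight} we take $f$ to be Borel.

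\section{Proving the Domain Reduction Theorem~\ref{thm:reduction}: Overview}\label{sec:overview}

We must show that $f_{\bT}$ is far from every monotone $g$ on $[k]^d$. For a $g$ chosen before $\bT$ is drawn, this holds on average with no loss at all.

\begin{lemma}[Fixed Functions]\label{lem:fixed}
For every monotone $g\colon [k]^d \to \{0,1\}$, we have $\E_{\bT}[\dist(f_{\bT},g)] \geq \eps_f$.
\end{lemma}

The difficulty is that the nearest $g$ depends on $\bT$, and there are far too many candidates for a union bound. On an axis-parallel line, however, there are only $k+1$ candidates. So we reveal $T_1,\ldots,T_d$ one at a time, and when $T_i$ is revealed we allow $g$ to choose its best threshold separately on every line in direction $i$. Even with this freedom it gains little. To quantify the gain, define for $Y\colon [k] \to \RR$
\[
\disc(Y) := \max_{\sigma} \frac{1}{k}\sum_{a=1}^k \sigma(a)Y(a),
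\]
where $\sigma$ ranges over the $k+1$ non-decreasing functions $[k] \to \{-1,1\}$.

\begin{lemma}[Line Discrepancy]\label{lem:line}
Let $T(1) \leq \cdots \leq T(k)$ be $k$ i.i.d.\ samples from a distribution on $X$, in sorted order. Let $\phi\colon X \to [0,1]$ be Borel, and set $Y(a) := \phi(T(a)) - \E[\phi(T(a))]$. Then $\E[\disc(Y)] \leq \sqrt{2\ln(k+1)/k}$.
\end{lemma}

\section{Domain Reduction: Proof of Theorem~\ref{thm:reduction}}\label{sec:main}

For $A,B\colon [k]^d \to \RR$, let $\langle A,B\rangle := k^{-d}\sum_z A(z)B(z)$. Expectations of random functions on $[k]^d$ are taken pointwise. Define
\[
Z := \max_{s} \,\langle s,\, f_{\bT} - \E[f_{\bT}]\rangle,
\]
where $s$ ranges over the monotone functions $[k]^d \to \{-1,1\}$. Both constant functions are allowed, so $Z \geq 0$.

Let $g\colon [k]^d \to \{0,1\}$ be monotone and put $s := 2g-1$. Pointwise, $\one[f_{\bT} \neq g] = g - s f_{\bT}$. Together with Lemma~\ref{lem:fixed}, this gives
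\[
\dist(f_{\bT},g) = \E[\dist(f_{\bT},g)] - \langle s,\, f_{\bT} - \E[f_{\bT}]\rangle \geq \eps_f - Z.
\]
This holds for all $g$ and all outcomes of $\bT$, so
\begin{equation}\label{eq:Z}
(\eps_f - \eps_{f_{\bT}})^+ \leq Z.
\end{equation}

To bound $Z$, let $F_i := \E[f_{\bT} \mid T_1,\ldots,T_i]$ and $D_i := F_i - F_{i-1}$, so that $f_{\bT} - \E[f_{\bT}] = \sum_{i=1}^d D_i$. Let $\cL_i$ be the set of lines of $[k]^d$ in direction $i$, each identified with $[k]$. These lines partition $[k]^d$, and a monotone $s$ is non-decreasing on each of them. Hence
\begin{equation}\label{eq:lines}
Z \leq \sum_{i=1}^d \frac{1}{|\cL_i|}\sum_{\ell \in \cL_i} \disc(D_i|_\ell).
\end{equation}
Fix $i$ and a line $\ell \in \cL_i$, given by its coordinates $z_j$ for $j \neq i$. Condition on $T_1,\ldots,T_{i-1}$ and define
\[
\phi(t) := \E_{T_{i+1},\ldots,T_d}\Big[f\big(T_1(z_1),\ldots,T_{i-1}(z_{i-1}),\,t,\,T_{i+1}(z_{i+1}),\ldots,T_d(z_d)\big)\Big] \in [0,1].
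\]
The lists are independent, so at the $a$th point of $\ell$ we have $F_i = \phi(T_i(a))$ and $F_{i-1} = \E_{T_i}[\phi(T_i(a))]$. Thus $D_i|_\ell$ is exactly the function $Y$ of Lemma~\ref{lem:line}, and $\E[\disc(D_i|_\ell)] \leq \sqrt{2\ln(k+1)/k}$. Taking expectations in \eqref{eq:Z} and \eqref{eq:lines} proves the theorem. \qed

\section{Fixed Functions: Proof of Lemma~\ref{lem:fixed}}\label{sec:fixed}

Let $\rho_i(j)$ be the position of $t_{i,j}$ in the sorted list $T_i$, with ties broken by the index $j$. Each $\rho_i$ is a permutation of $[k]$, so
\[
\E[\dist(f_{\bT},g)] = \frac{1}{k^d}\sum_{b \in [k]^d} \Pr\Big[f(t_{1,b_1},\ldots,t_{d,b_d}) \neq g\big(\rho_1(b_1),\ldots,\rho_d(b_d)\big)\Big].
\]
Fix $b$, let $x := (t_{1,b_1},\ldots,t_{d,b_d})$, and condition on all the other samples. The point $x$ still has law $\mu$, and each position $\rho_i(b_i)$ is now a non-decreasing step function of $x_i$. So $g(\rho_1(b_1),\ldots,\rho_d(b_d))$ is a monotone Borel function of $x$, and it disagrees with $f(x)$ with probability at least $\eps_f$. Every term of the sum is therefore at least $\eps_f$. \qed

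\section{Line Discrepancy: Proof of Lemma~\ref{lem:line}}\label{sec:line}

We use McDiarmid's inequality~\cite{McD89} in its exponential moment form (see \cite[\S6.1]{BLM13}).

\begin{fact}[Bounded Differences]\label{fact:bd}
Let $V$ be a function of $k$ independent random variables that changes by at most $c$ when any one of them is changed. Then $\E[e^{\lambda(V - \E[V])}] \leq e^{\lambda^2 k c^2/8}$ for all $\lambda > 0$.
\end{fact}

Let $\sigma$ be $-1$ on the first $j$ positions and $+1$ on the rest, and view $V_\sigma := \sum_a \sigma(a)\phi(T(a))$ as a function of the $k$ unsorted samples. Hold all but one of them fixed. If $j \geq 1$, the $j$ smallest samples consist of the $j-1$ smallest fixed samples and one further value. So the sum of $\phi$ over them varies by at most $1$. The same is true of the $k-j$ largest samples, and Fact~\ref{fact:bd} applies to $V_\sigma$ with $c = 2$. Since $k \cdot \disc(Y) = \max_\sigma (V_\sigma - \E[V_\sigma])$, Jensen's inequality gives
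\[
e^{\lambda k\, \E[\disc(Y)]} \leq \sum_\sigma \E\big[e^{\lambda(V_\sigma - \E[V_\sigma])}\big] \leq (k+1)\,e^{\lambda^2 k/2}.
\]
For $\lambda := \sqrt{2\ln(k+1)/k}$ the right side equals $e^{\lambda^2 k}$, so $\E[\disc(Y)] \leq \lambda$. \qed

\section{The Monotonicity Tester}\label{sec:tester}

On the reduced domain we run the following tester.

\begin{theorem}[Theorem 1.1 of \cite{BCS18}]\label{thm:old}
Monotonicity of $h\colon [k]^d \to \{0,1\}$ has a one-sided, non-adaptive tester that rejects with probability $>2/3$ whenever $\eps_h > \eps$, and makes $O\big(d^{5/6}\eps^{-4/3}\log^{3/2} d\,(\log k + \log d)^{4/3}\big)$ queries.
\end{theorem}

\begin{algorithm}[ht]
\caption{Testing $f\colon X^d \to \{0,1\}$ with proximity parameter $\eps$.}\label{alg:tester}
\begin{algorithmic}[1]
\State Let $k$ be the least positive integer with $d\sqrt{2\ln(k+1)/k} \leq \eps/8$, and sample $\bT$.
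\State Run the tester of Theorem~\ref{thm:old} on $f_{\bT}$ twice, independently, with parameter $\eps/2$.
\State Reject if either run rejects, and accept otherwise.
\end{algorithmic}
\end{algorithm}

\paragraph{Proof of Theorems~\ref{thm:grid} and~\ref{thm:cont}:} A query to $f_{\bT}$ is one query to $f$, and $k = \tO(d^2/\eps^2)$. So Algorithm~\ref{alg:tester} makes $\tO(d^{5/6}\eps^{-4/3})$ non-adaptive queries. If $f$ is monotone then so is $f_{\bT}$, and the algorithm accepts. Suppose $\eps_f > \eps$. By Theorem~\ref{thm:reduction} and Markov's inequality, $\Pr[\eps_f - \eps_{f_{\bT}} \geq \eps/2] \leq 1/4$. Outside this event $\eps_{f_{\bT}} > \eps/2$, and one of the two runs rejects with probability $> 8/9$. The algorithm thus rejects with probability $> \frac34 \cdot \frac89 = \frac23$. \qed

\medskip
This completes the new proof of the results of BCS. The rest of the paper concerns the best possible $k$.

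\section{Nearly Tight Bounds for Domain Reduction}\label{sec:tight}

\subsection{Proof of Theorem~\ref{thm:tight}(a)}

The factor $d$ in Theorem~\ref{thm:reduction} arises because \eqref{eq:lines} treats the directions separately. Here we combine them by orthogonality, much as in the standard proof that monotone functions on the hypercube have total influence at most $\sqrt{d}$ (see \cite[Chapter 2]{OD14}). This requires a line estimate that improves near the ends of the line. For $0 \leq j \leq k$, let
\[
W_j := 30\sqrt{\min(j,k-j)\ln k}.
\]

\begin{lemma}[Partial Sums]\label{lem:partial}
Let $k \geq 2$, let $Y$ be as in Lemma~\ref{lem:line}, and let $\overline{Y} := \frac1k\sum_a Y(a)$. With probability at least $1 - 8/k$, we have $\big|\sum_{a \leq j}(Y(a) - \overline{Y})\big| \leq W_j$ for all $0 \leq j \leq k$.
\end{lemma}

\begin{proof}
Write $S_m := \sum_{a \leq m}\phi(T(a))$. Fix $j \in [k]$ and let $r := \sqrt{j\ln k}$. We first show that
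\begin{equation}\label{eq:tail}
\Pr\big[\,|S_j - \E[S_j]| > 15r\,\big] \leq 4/k^2.
\end{equation}
Since $S_j \in [0,j]$, we may assume $r \leq j$. Generate the samples as $Q(u_1),\ldots,Q(u_k)$, where $Q$ is the (non-decreasing) quantile function and the $u_b$ are independent and uniform in $(0,1)$. Let
\[
N := \sum_b \one[u_b \leq j/k], \qquad \text{so that} \qquad S_N = \sum_b \phi(Q(u_b))\,\one[u_b \leq j/k].
\]
Both $N$ and $S_N$ are sums of independent $[0,1]$-valued variables, with $\E[S_N] \leq \E[N] = j$. By Bernstein's inequality \cite[\S2.8]{BLM13}, such a sum with mean at most $j$ deviates from its mean by more than $t$ with probability at most $2\exp(-t^2/(2j + 2t/3))$. For $t = 3r \leq 3j$, this is at most $2/k^2$. As $|S_j - S_N| \leq |N - j|$, we get $|S_j - \E[S_N]| \leq 6r$ except with probability $4/k^2$. Also $|S_j - \E[S_N]| \leq k$ always, so $|\E[S_j] - \E[S_N]| \leq 6r + 4/k \leq 9r$. This proves \eqref{eq:tail}.

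By symmetry, \eqref{eq:tail} also holds for the sum over the $j$ largest samples. So with probability at least $1 - 8/k$, for every $j$, the sums of $Y$ over the first $j$ and over the last $j$ positions are at most $15\sqrt{j\ln k}$ in absolute value. The case $j = k$ then gives $j|\overline{Y}| \leq 15\sqrt{j\ln k}$ for all $j \leq k$. Hence the corresponding sums of $Y - \overline{Y}$ are at most $30\sqrt{j\ln k}$ in absolute value. The lemma follows because $Y - \overline{Y}$ sums to zero over $[k]$.
\end{proof}

We now bound $\E[Z]$, which suffices by \eqref{eq:Z}. We may assume $d \leq k$, since otherwise the claim is trivial. Let $w(a) := W_{a-1} - W_a$ for $a \in [k]$, and note that $\sum_a w(a) = 0$. If $\sigma$ is $-1$ on the first $j$ positions and $+1$ on the rest, then
\[
\sum_a \sigma(a)w(a) = 2W_j \geq 0 \qquad\text{and}\qquad \sum_a \sigma(a)\big(Y(a) - \overline{Y}\big) = -2\sum_{a \leq j}\big(Y(a) - \overline{Y}\big).
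\]
So on the event of Lemma~\ref{lem:partial}, every non-decreasing $\sigma$ satisfies $\sum_a \sigma(a)Y(a) \leq \sum_a \sigma(a)(\overline{Y} + w(a))$. Off this event the same holds with $2k$ added to the right side, because $|Y(a)| \leq 1$.

Apply this to $Y = D_i|_\ell$ for each $\ell \in \cL_i$, conditioning on $T_1,\ldots,T_{i-1}$ as in \S\ref{sec:main}. Let $\beta_i$ be the fraction of lines in $\cL_i$ on which the event fails, so that $\E[\beta_i] \leq 8/k$. Let $A_i(z)$ be the average of $D_i$ over the line of $\cL_i$ through $z$, and let $w_i(z) := w(z_i)$. Every monotone $s\colon [k]^d \to \{-1,1\}$ then satisfies $\langle s, D_i\rangle \leq \langle s, A_i + w_i\rangle + 2\beta_i$. Summing over $i$ and applying Cauchy--Schwarz, with $\|A\|^2 := \langle A,A\rangle$, we get
\begin{equation}\label{eq:cs}
Z \leq \Big\|\sum_i A_i\Big\| + \Big\|\sum_i w_i\Big\| + 2\sum_i \beta_i.
\end{equation}

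For the first term, note that $A_i(z)$ is determined by $T_1,\ldots,T_i$. Given $T_1,\ldots,T_{i-1}$, it equals $\frac1k\sum_b (\phi(t_{i,b}) - \E[\phi(t_{i,b})])$, which has mean $0$ and variance at most $1/(4k)$. The cross terms therefore vanish in expectation, and $\E\big[\|\sum_i A_i\|^2\big] \leq d/(4k)$.

For the second term, the $w_i$ are orthogonal since $w$ sums to zero. With $m := \min(a,k+1-a)$, we have $|w(a)| \leq 30\sqrt{\ln k}\,(\sqrt{m} - \sqrt{m-1}) \leq 30\sqrt{(\ln k)/m}$. Hence $\|\sum_i w_i\|^2 = \frac{d}{k}\sum_a w(a)^2 = O(\frac{d}{k}\log^2 k)$.

The last term of \eqref{eq:cs} has expectation at most $16d/k \leq 16\sqrt{d/k}$. Altogether, $\E[Z] = O(\sqrt{d/k}\,\log k)$. \qed

\subsection{Proof of Theorem~\ref{thm:tight}(b)}

We take the $\mathsf{Centrist}$ function of BCS, and improve their analysis by estimating the distance of its restriction instead of the probability that the restriction is monotone. Define $f\colon [d]^d \to \{0,1\}$ by $f(x) = 1$ iff some coordinate of $x$ equals $d-1$. Consider the pairs $(x, x+e_i)$ in which $x_i = d-1$ and all other coordinates are at most $d-2$. These are $d(d-2)^{d-1}$ disjoint violations, so $\eps_f \geq (1-2/d)^{d-1} = \Omega(1)$.

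Given $\bT$, set $h(x) = 1$ iff there is an $i$ with $x_i \geq d-1$ and $d-1 \in T_i$. This function is monotone. At a point $x$ of $\bT$, it can differ from $f$ only if some $i$ has $x_i = d$ and $d-1 \in T_i$. When $x$ is a uniformly random point of $\bT$, the coordinate $x_i$ is a uniformly chosen one of the $k$ samples in $T_i$. The probability that it equals $d$ while another sample equals $d-1$ is at most $\frac1d \cdot \frac{k-1}{d}$. A union bound over $i$ gives $\E[\eps_{f_{\bT}}] \leq \E[\dist(f_{\bT},h_{\bT})] \leq k/d$. \qed

\begin{thebibliography}{GGL{+}00}

\bibitem[BCS18]{BCS18}
H.~Black, D.~Chakrabarty, and C.~Seshadhri.
A $o(d)\cdot\mathrm{polylog}\,n$ monotonicity tester for Boolean functions over the hypergrid $[n]^d$.
In \emph{SODA}, 2018. arXiv:1710.10545.

\bibitem[BCS20]{BCS20}
H.~Black, D.~Chakrabarty, and C.~Seshadhri.
Domain reduction for monotonicity testing: A $o(d)$ tester for Boolean functions in $d$-dimensions.
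In \emph{SODA}, 2020. arXiv:1811.01427.

\bibitem[BCS23]{BCS23}
H.~Black, D.~Chakrabarty, and C.~Seshadhri.
A $d^{1/2+o(1)}$ monotonicity tester for Boolean functions on $d$-dimensional hypergrids.
In \emph{FOCS}, 2023. arXiv:2304.01416.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[BRY14]{BRY14}
P.~Berman, S.~Raskhodnikova, and G.~Yaroslavtsev.
$L_p$-testing.
In \emph{STOC}, 2014.

\bibitem[CD17]{CD17}
Y.~Cai and C.~Daskalakis.
Learning multi-item auctions with (or without) samples.
In \emph{FOCS}, 2017. arXiv:1709.00228.

\bibitem[CM24]{CM24}
L.~N. Coregliano and M.~Malliaris.
High-arity PAC learning via exchangeability.
Preprint, 2024.

\bibitem[DGL{+}99]{DGL99}
Y.~Dodis, O.~Goldreich, E.~Lehman, S.~Raskhodnikova, D.~Ron, and A.~Samorodnitsky.
Improved testing algorithms for monotonicity.
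In \emph{RANDOM}, 1999.

\bibitem[GGL{+}00]{GGL00}
O.~Goldreich, S.~Goldwasser, E.~Lehman, D.~Ron, and A.~Samorodnitsky.
Testing monotonicity.
\emph{Combinatorica}, 20(3):301--337, 2000.

\bibitem[HMS26]{HMS26}
R.~Holzman, S.~Moran, and A.~Shlimovich.
Uniform laws of large numbers in product spaces.
arXiv:2603.24493, 2026.

\bibitem[HY22]{HY22}
N.~Harms and Y.~Yoshida.
Downsampling for testing and learning in product distributions.
In \emph{ICALP}, 2022. arXiv:2007.07449.

\bibitem[KMS18]{KMS18}
S.~Khot, D.~Minzer, and M.~Safra.
On monotonicity testing and Boolean isoperimetric-type theorems.
\emph{SIAM Journal on Computing}, 47(6):2238--2276, 2018.

\bibitem[LM19]{LM19}
R.~Livni and Y.~Mansour.
Graph-based discriminators: Sample complexity and expressiveness.
In \emph{NeurIPS}, 2019.

\bibitem[McD89]{McD89}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

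\bibitem[O'D14]{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
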